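\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,bbm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\unit}{\mathbbm{1}}
\newcommand{\uad}{\unit_{ad}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\spcc}{\mathrm{Spc}^{\omega}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\fib}{fibre}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Adelic models over arbitrary spectral spaces}
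\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Balchin and Greenlees reconstruct a tensor-triangulated category from modules over its adelic rings when the Balmer spectrum is Noetherian and finite dimensional. We remove the first hypothesis, and weaken the second to a bound on the cohomology of locally closed constructible subsets. Over any field, this bound characterizes the spectra for which the theorem is true. New cases include rational $G$-spectra for all compact Lie groups and non-Noetherian schemes of finite dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is to find the exact range of validity of the adelic model of a tensor-triangulated category. Two examples to keep in mind are the derived category of a non-Noetherian ring and the category of rational $O(2)$-spectra. In both there can be primes whose closure is not the support of a compact object.

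\subsection{Adelic models}
Let $\cC$ be a rigidly-compactly generated tensor-triangulated category, enhanced as an $\infty$-category. If its Balmer spectrum $\spcc(\cC)$ is Noetherian and finite dimensional, Balchin and Greenlees build a punctured cube of rings from the localized completions $L_p\Lambda_p\unit$ of the unit. They prove that $\unit$ is the limit of these rings \cite[Theorem 8.1]{BG}, and that $\cC$ is the limit of their module categories \cite[Theorem 9.3]{BG}.

We define a cosimplicial commutative ring $\uad^\bullet$ with no assumption on the spectrum. It is obtained by applying Godement's resolution to the presheaf of completions $Z\mapsto\Lambda_Z\unit$. For a Noetherian spectrum its terms are given by the familiar formula
\begin{equation}\label{eq:flags}
\uad^n=\prod_{p_0}L_{p_0}\prod_{p_1\leq p_0}L_{p_1}\cdots\prod_{p_n\leq p_{n-1}}L_{p_n}\Lambda_{p_n}\unit .
\end{equation}
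We say that $\cC$ \emph{has an adelic model} if the symmetric monoidal functor
\[
\uad^\bullet\otimes-\colon\ \cC\lra\Tot\Mod_{\cC}(\uad^\bullet)
\]
is an equivalence. Under the hypotheses of \cite{BG}, the target is the limit over their cube (Proposition \ref{prop:cube}). The construction applies equally to a category \emph{over} a spectral space $X$, meaning one equipped with a spectral map $\spcc(\cC)\to X$. When no such map is mentioned we use the identity.

The answer is governed by the following invariant. Let $k$ be a connective commutative ring spectrum, for example a field, $\Z$ or the sphere $\mathbb S$. Put
\[
h_k(X)=\sup\{n\mid H^n(Y;k)\neq0\text{ for some }Y=U\setminus V,\text{ with }U,V\text{ quasi-compact open}\}.
\]
The coefficients are constant; see Definition \ref{def:h}.

\begin{thm}\label{thm:main}
The following conditions on a spectral space $X$ are equivalent.
\begin{enumerate}
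\item[(i)] $h_k(X)<\infty$.
\item[(ii)] Every $k$-linear category $\cC$ over $X$ has an adelic model.
\item[(iii)] In every $k$-linear category $\cC$ over $X$, the map $\unit\to\Tot\uad^\bullet$ is an equivalence.
\end{enumerate}
If $k$ is a field, the conditions remain equivalent when \emph{(ii)} and \emph{(iii)} are restricted to categories with $\spcc(\cC)=X$.
\end{thm}

Every $\cC$ is $\mathbb S$-linear, and $h_k(X)$ is at most the Krull dimension of $X$ (Proposition \ref{prop:dim}). The Noetherian hypothesis can therefore be deleted from the theorem of \cite{BG}.

\begin{cor}\label{cor:fd}
Every rigidly-compactly generated tensor-triangulated category whose Balmer spectrum has finite Krull dimension has an adelic model.
\end{cor}

The closest later work is that of Balchin, Greenlees, Pol and Williamson \cite{BGPW}. They put the adelic model in $\infty$-categorical form and allow primes to be grouped together, still for a finite dimensional Noetherian spectrum. There are reconstruction theorems beyond that setting, due to Ayala, Mazel-Gee and Rozenblyum \cite{AMGR} and, for dispersible spectra, to Balchin, Barthel and Greenlees \cite{BBG}. These glue local categories by recollements, whereas here the pieces are module categories and the functors are extensions of scalars. See \cite{NPR} for a symmetric monoidal form of a single fracture square. In algebraic geometry, descent along the Beilinson--Parshin adeles \cite{Bei} is due to Groechenig \cite{Gro} for perfect complexes on Noetherian schemes, and there is a solid version by Brav and Konovalov \cite{BK}. Those adeles complete after localizing, and we make no claim about that variant.

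Several known ideas enter the proof. Indexing adeles cosimplicially goes back to Beilinson. Proposition \ref{prop:dim} is a special case of results of Scheiderer \cite{Sch} and Clausen--Mathew \cite{CM}. We use nilpotent towers as in Mathew \cite{Mat}, and an argument of ghost lemma type as in Christensen \cite{Chr}. The rings of Subsection \ref{subsec:CX} are inspired by Hochster's use of valuations to realize spectral spaces \cite{Hoc}.

\subsection{A chain and a ladder}\label{subsec:ladder}
Two small examples show that dimension is the wrong invariant. Consider the posets
\[
a_0<a_1<a_2<\cdots<\eta\qquad\text{and}\qquad
\{a_0,b_0\}<\{a_1,b_1\}<\{a_2,b_2\}<\cdots<\eta ,
\]
where $a_i$ and $b_i$ are incomparable. In each, let the proper closed sets be the finite down-sets. Both spaces are spectral, Noetherian and infinite dimensional.

Every nonempty finite piece of the chain is contractible, so $h_k=0$, and every category with this spectrum has an adelic model. In the ladder, the closed set $\{a_i,b_i\mid i\leq n\}$ has the $n$-sphere as its nerve. Hence, over every field, there is a category with this spectrum whose unit is not the totalization of the rings \eqref{eq:flags}. In particular, finite dimensionality cannot simply be deleted, even for Noetherian spectra.

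\subsection{Outline of paper}
Sections \ref{sec:spaces} and \ref{sec:loc} collect what we need about spectral spaces and about localization and completion. Section \ref{sec:res} constructs $\uad^\bullet$. Section \ref{sec:ghost} contains the main tool, a nilpotence statement which replaces induction on dimension. Section \ref{sec:model} proves (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is immediate, and Section \ref{sec:nec} proves (iii)$\Rightarrow$(i). Section \ref{sec:ex} gives examples, and treats Noetherian rings of arbitrary dimension.

\subsection{Notation}
A \emph{tt-category} $\cC$ is a presentably symmetric monoidal stable $\infty$-category which is compactly generated and whose compact objects are the dualizable ones. We write $\spcc(\cC)$ for the Balmer spectrum of its compact objects \cite{Bal}. The connective ring $k$ is fixed, all tt-categories are $k$-linear, and $\hom(M,N)$ is the $k$-module of maps. A spectrum is $n$-connective if its homotopy vanishes below degree $n$. We write $q\leq p$ when $q$ lies in the closure of $p$, which is the Balmer ordering.

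\section{Spectral spaces}\label{sec:spaces}
All our calculations on a spectral space $X$ take place in its finite quotients.

\subsection{Finite quotients}
Let $\cU$ be the poset of quasi-compact open subsets of $X$, and $\cZ$ the poset of their complements, both under inclusion. A \emph{stratum} is a set $U\cap Z$ with $U\in\cU$ and $Z\in\cZ$.

For a finite subset $S\subseteq\cU$, let $X_S$ be the image of the map $X\to\{0,1\}^S$ recording membership, with the product order. Then $X=\lim_SX_S$, both as a space and as a poset \cite{Hoc}. We write $Y_S$ for the image in $X_S$ of a subset $Y$.

We say that $U\in\cU$ (or $Z\in\cZ$) is \emph{defined over $S$} if it is the preimage of an up-set (or a down-set) of $X_S$. This holds for all large $S$. For $a\in X_S$ let $U_a$ and $Z_a$ be the preimages of $\{b\geq a\}$ and $\{b\leq a\}$. If $a$ runs through the images of a point $p\in X$, the $U_a$ are cofinal among the members of $\cU$ containing $p$, and likewise the $Z_a$ in $\cZ$.

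For a finite poset $P$, let $\sd P$ be the poset of nonempty chains in $P$ under inclusion.

\begin{lemma}\label{lem:sd}
Let $Q$ be a subset of a finite poset $P$, and consider diagrams in a stable $\infty$-category.
\begin{enumerate}
\item[(a)] A diagram on $\sd P$ which vanishes outside $\sd Q$ has the same limit as its restriction to $\sd Q$.
\item[(b)] If $Q$ has a least element $a$ and $H$ is a diagram on $Q$, then $\lim_{c\in\sd Q}H(\max c)\simeq H(a)$. If $Q$ has a greatest element $a$ and $H$ is a diagram on $Q^{op}$, then $\lim_{c\in\sd Q}H(\min c)\simeq H(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) the diagram is the right Kan extension of its restriction. For (b), the functor $\max\colon\sd Q\to Q$ is initial, since each $\sd(Q_{\leq b})$ is contractible. The second case is the first applied to $Q^{op}$.
\end{proof}

\subsection{Cohomology of strata}
For a finite poset $P$, let $C^*(P;k)\simeq\lim_{\sd P}k$ be the cochains on its nerve.

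\begin{defn}\label{def:h}
For a stratum $Y$, put $C^*(Y;k)=\colim_SC^*(Y_S;k)$ and $H^n(Y;k)=\pi_{-n}C^*(Y;k)$. Let $h_k(X)$ be the supremum of the $n$ for which $H^n(Y;k)\neq0$ for some stratum $Y$.
\end{defn}

For an ordinary ring $k$ this is sheaf cohomology with constant coefficients, but we use only the definition.

\begin{prop}\label{prop:dim}
If $X$ has Krull dimension at most $r$, then $h_k(X)\leq r$.
\end{prop}
\begin{proof}
Let $Y$ be a stratum, the intersection of two sets defined over $S$, and let $a_0>\dots>a_{r+1}$ be a chain in $Y_S$. Its lifts to chains in $Y_{S'}$, for $S'\supseteq S$, form an inverse system of finite sets. If all of these were nonempty, the limit would give a chain of $r+2$ distinct points in $X$. So for large $S'$, none of the finitely many such chains lifts, and the nerve of $Y_{S'}$ maps into the $r$-skeleton of the nerve of $Y_S$. Since $k$ is connective, $H^n(Y_S;k)\to H^n(Y_{S'};k)$ is then zero for $n>r$.
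\end{proof}

\section{Localization, completion and towers}\label{sec:loc}
Until the end of Section \ref{sec:model}, $\cC$ is a tt-category with a spectral map $\pi\colon\spcc(\cC)\to X$.

\subsection{Localization and completion}
Let $Z\in\cZ$ have complement $U$. Then $\pi^{-1}Z$ is the support of a compact object, and it determines a cofibre sequence $\Gamma_ZN\to N\to L_UN$ of smashing functors. We have
\[
\Gamma_Z\Gamma_{Z'}\simeq\Gamma_{Z\cap Z'},\qquad L_UL_{U'}\simeq L_{U\cap U'},\qquad \Gamma_ZL_{U'}\simeq0\ \text{ if }Z\cap U'=\emptyset
\]
by \cite[Section 5]{BF}. The completion $\Lambda_ZN=\underline{\hom}(\Gamma_Z\unit,N)$ is a symmetric monoidal localization, and $\Gamma_Z\simeq\Gamma_Z\Lambda_Z$ and $\Lambda_Z\Gamma_Z\simeq\Lambda_Z$ \cite[Theorem 3.3.5]{HPS}. Note that $\Lambda_X$ is the identity.

For $p\in X$ put $L_p=\colim_{U\ni p}L_U$. This is a smashing localization, and $L_pL_q\simeq L_p$ when $q\leq p$.

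\subsection{Nil towers}
A map $f$ in $\cC$ is \emph{phantom} if $\pi_*\hom(K,f)=0$ for all compact $K$. A tower $(J_n)$ is \emph{nil} if for some $m$ all the maps $J_{n+m}\to J_n$ are phantom.

\begin{lemma}\label{lem:nil}
Let $W$ be any object. If $f$ is phantom, so is $W\otimes f$. If $(J_n)$ is nil, then $\lim_nW\otimes J_n\simeq0$.
\end{lemma}
\begin{proof}
Write $W$ as a filtered colimit of compact objects $W_i$. Then $\hom(K,W\otimes f)=\colim_i\hom(K\otimes W_i^\vee,f)$, which gives the first claim. The second follows from the Milnor sequence.
\end{proof}

\begin{lemma}\label{lem:split}
Let $Q^{-1}\to Q^\bullet$ be a coaugmented cosimplicial spectrum for which the complex $0\to\pi_*Q^{-1}\to\pi_*Q^0\to\cdots$ is exact. Put $J_n=\fib(Q^{-1}\to\Tot_nQ^\bullet)$. Then every map $J_n\to J_{n-1}$ is zero on homotopy groups.

In particular, for a split coaugmented cosimplicial object of $\cC$, the corresponding maps are phantom.
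\end{lemma}
\begin{proof}
Put $J_{-1}=Q^{-1}$ and let $N^n$ be the $n$th normalized term. There are fibre sequences $J_n\to J_{n-1}\to\Sigma^{-n}N^n$, and the composite $N^n\to\Sigma^{n+1}J_n\to N^{n+1}$ is the differential, up to sign. We show by induction that $\pi_*\Sigma^nJ_{n-1}$ injects into $\pi_*N^n$ with image the coboundaries. This holds for $n=0$. If it holds for $n$, then $\pi_*\Sigma^{n+1}J_n$ is $\pi_*N^n$ modulo coboundaries, and exactness of the normalized complex gives the case $n+1$. Injectivity is equivalent to the assertion.
\end{proof}

\section{The adelic resolution}\label{sec:res}
The closure of a point $p$ need not belong to $\cZ$. We replace it by the system of all $Z\in\cZ$ containing $p$, and for this we keep track of all the completions at once.

\subsection{The adelic rings}
By a \emph{presheaf} we mean a functor $F\colon\cZ^{op}\to\cC$. Limits, colimits and tensor products of presheaves are formed objectwise. The \emph{stalk} of $F$ at $p$ is
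\[
s_pF=L_p\colim_{Z\ni p}F(Z).
\]
The functor $s=(s_p)_p$ from presheaves to $\prod_pL_p\cC$ is symmetric monoidal. It has a right adjoint, sending $(M_p)_p$ to $Z\mapsto\prod_{p\in Z}M_p$. The associated monad is
\[
(TF)(Z)=\prod_{p\in Z}s_pF .
\]
As for any adjunction, we get a coaugmented cosimplicial object $F\to T^{\bullet+1}F$ which is split after applying $s$ \cite[\S4.7.2]{HA}. The adjunction lifts to commutative rings. So if $F$ is a presheaf of commutative rings, both the resolution and the splittings are diagrams of commutative rings.

For $N\in\cC$, let $\Lambda N$ be the presheaf $Z\mapsto\Lambda_ZN$. Since the $\Lambda_Z$ are nested symmetric monoidal localizations, $\cO=\Lambda\unit$ is a presheaf of commutative rings.

\begin{defn}
The \emph{adelic resolution} of $N$ is $N\to N_{ad}^\bullet=(T^{\bullet+1}\Lambda N)(X)$. We write $\cA^\bullet=T^{\bullet+1}\cO$, so that $\uad^\bullet=\cA^\bullet(X)$.
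\end{defn}

\subsection{Comparison with the adelic cube}
If $X=\spcc(\cC)$ is Noetherian, then $\overline{\{p\}}\in\cZ$. Hence $s_pF=L_pF(\overline{\{p\}})$, and we obtain \eqref{eq:flags}.

\begin{prop}\label{prop:cube}
If $X=\spcc(\cC)$ is Noetherian of dimension $r<\infty$, then $\Tot\Mod_\cC(\uad^\bullet)$ is the limit of the punctured $(r+1)$-cube of module categories of \cite{BG}.
\end{prop}
\begin{proof}
Sort the flags in \eqref{eq:flags} by their dimensions $\mathbf d=(d_0\geq\dots\geq d_n)$. These sequences are the $n$-simplices of an $r$-simplex $\Delta$. There are finitely many, and localization preserves finite products, so $\uad^n=\prod_{\mathbf d}\uad(\mathbf d)$. If $d_i=d_{i+1}$ then $p_i=p_{i+1}$, and $L_{p_i}$ is idempotent. So $\uad(\mathbf d)$ is the ring at the vertex $\{d_0,\dots,d_n\}$ of the cube.

The cosimplicial operators respect these decompositions. The cofaces, which come from the unit of $T$, give the edges described in \cite[Section 7]{BG}. The codegeneracies give the equivalences just noted. Modules over a finite product of rings form the product of the module categories. Therefore $\Tot\Mod_\cC(\uad^\bullet)$ is the limit of $\mathbf d\mapsto\Mod_\cC(\uad(\mathbf d))$ over the category of simplices of $\Delta$.

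The functor sending a simplex to its set of vertices is left adjoint to the inclusion of the nondegenerate simplices. It is therefore initial, and it is the localization at the degeneracies. Our diagram inverts the degeneracies, so its limit is the limit over the punctured cube.
\end{proof}

\subsection{Formal presheaves}
One property of completion is enough for everything that follows.

\begin{defn}
A presheaf $F$ is \emph{formal} if $\Gamma_ZF(X)\to\Gamma_ZF(Z)$ is an equivalence for every $Z\in\cZ$.
\end{defn}

\begin{lemma}\label{lem:formal}
Constant presheaves, the presheaves $\Lambda N$ and the presheaves $TF$ are formal. Formal presheaves are closed under finite limits, colimits, tensor products, and relative tensor products over formal presheaves of rings.
\end{lemma}
\begin{proof}
The constant case is trivial, and for $\Lambda N$ we use $\Gamma_Z\simeq\Gamma_Z\Lambda_Z$. The fibre of $TF(X)\to TF(Z)$ is $\prod_{p\notin Z}s_pF$. This is a product of $L_{X\setminus Z}$-local objects, so it is local and is killed by $\Gamma_Z$. The closure properties hold because $\Gamma_Z$ preserves colimits and $\Gamma_Z(M\otimes N)\simeq\Gamma_ZM\otimes\Gamma_ZN$.
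\end{proof}

\section{From stalks to global sections}\label{sec:ghost}
The adelic resolution is split at every stalk. We now show how statements about stalks pass to the value at $X$.

\subsection{Statement of result}
\begin{thm}\label{thm:ghost}
Suppose that $h_k(X)\leq d$, with $0\leq d<\infty$, and let $m=d+3$. Let $F_0\to F_1\to\dots\to F_m$ be maps of formal presheaves, each of which is phantom on every stalk. Then $F_0(X)\to F_m(X)$ is phantom.
\end{thm}

\subsection{Strategy}
We pass to a setting with Postnikov towers. A \emph{coefficient system} is a functor $\cF\colon(\cU\times\cZ)^{op}\to\Mod_k$. Truncations and homotopy groups of coefficient systems are taken objectwise. The \emph{germs} of $\cF$ are
\[
\cF_{p,q}=\colim_{U\ni p,\ Z\ni q}\cF(U,Z)\qquad\text{for }q\leq p .
\]
Put
\[
E_S\cF=\lim_{c\in\sd X_S}\cF(U_{\max c},Z_{\min c}),\qquad E\cF=\colim_SE_S\cF .
\]
The transition maps exist because $U_{a'}\subseteq U_a$ and $Z_{a'}\subseteq Z_a$ whenever $a'\in X_{S'}$ lies over $a\in X_S$. The limits are finite, so $E$ preserves all colimits. If $\cF$ has homotopy only in negative degrees, so does $E\cF$.

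A presheaf $F$ and a compact object $K$ give a coefficient system
\[
F^K(U,Z)=\hom(K,L_UF(Z)),\qquad\text{with germs}\quad F^K_{p,q}=\hom(K,L_ps_qF).
\]
We show that $E$ recovers $\hom(K,F(X))$, that it is controlled by germs, and that it has finite cohomological amplitude. The first step is a finite form of adelic approximation, proved one point at a time as in \cite{BG}.

\begin{lemma}\label{lem:approx}
If $F$ is formal, the natural map $\hom(K,F(X))\to EF^K$ is an equivalence.
\end{lemma}
\begin{proof}
It suffices to show that $F(X)\to\lim_{c\in\sd X_S}L_{U_{\max c}}F(Z_{\min c})$ is an equivalence for each $S$. Filter $X_S$ by down-sets, adding one point at a time. This gives a finite filtration of $\unit$ with quotients $W=\Gamma_ZL_U\unit$, where $Z\cap U$ is the fibre over a point $a\in X_S$. It is enough to check the claim after tensoring with each $W$.

We have $\Gamma_{Z_a}W\simeq W$. Also $L_{U_b}W\simeq W$ if $b\leq a$, and $L_{U_b}W\simeq0$ otherwise. After tensoring, the diagram is therefore $c\mapsto W\otimes F(Z_{\min c})$ on chains in $\{b\leq a\}$, and zero on the others. By Lemma \ref{lem:sd} its limit is $W\otimes F(Z_a)$. This is $W\otimes F(X)$, since $F$ is formal.
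\end{proof}

\begin{lemma}\label{lem:germs}
If $\cF$ is uniformly bounded above and all its germs vanish, then $E\cF\simeq0$.
\end{lemma}
\begin{proof}
Since $\cF=\colim_j\tau_{\geq-j}\cF$ and $E$ preserves colimits, we may assume that $\cF$ is concentrated in degree $0$. Then $E\cF$ is computed by the complex with $n$th term
\[
\colim_S\prod_{c_0\subseteq\dots\subseteq c_n\in\sd X_S}\cF(U_{\max c_n},Z_{\min c_n}).
\]
We show that these groups are zero. Let $b\leq a$ in $X_S$ and $x\in\cF(U_a,Z_b)$. For $S'\supseteq S$, consider the pairs $b'\leq a'$ in $X_{S'}$ lying over $b\leq a$ for which $x$ has nonzero image in $\cF(U_{a'},Z_{b'})$. They form an inverse system of finite sets. A point of the limit would give a nonzero germ, so these sets are empty for large $S'$. A cochain has finitely many components, so it vanishes for large $S'$.
\end{proof}

\begin{lemma}\label{lem:amp}
If $h_k(X)\leq d$ and $\cF$ is connective, then $E\cF$ is $(-d-2)$-connective.
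\end{lemma}
\begin{proof}
Connective coefficient systems are generated under colimits by the representable ones. So we may fix $(U,Z)$, and assume that $\cF(U',Z')$ is $k$ if $U'\subseteq U$ and $Z'\subseteq Z$, and is zero otherwise.

Let $A=X\setminus U$ and $B=X\setminus Z$, and let $U$ and $Z$ be defined over $S$. The diagram defining $E_S\cF$ is zero at a chain $c$ if $c\subseteq A_S$ or $c\subseteq B_S$, and is $k$ otherwise. By Lemma \ref{lem:sd}(a) and passage to the colimit, $E\cF$ is the total fibre of the square
\[
\begin{array}{ccc}
C^*(X;k)&\lra&C^*(A;k)\\
\downarrow&&\downarrow\\
C^*(B;k)&\lra&C^*(A\cap B;k).
\end{array}
\]
All four sets are strata, so all four corners are $(-d)$-connective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ghost}]
Fix a compact $K$ and put $\cF_j=F_j^K$. By Lemma \ref{lem:nil}, the maps $\cF_j\to\cF_{j+1}$ are zero on the homotopy groups of all germs. By Lemma \ref{lem:approx}, we must show that each $x\in\pi_0E\cF_0$ dies in $\pi_0E\cF_m$.

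We claim that the image of $x$ in $\pi_0E\cF_j$ lifts to $\pi_0E\tau_{\geq j}\cF_j$. For $j=0$ this holds because $\pi_0E\tau_{<0}\cF_0=0$. For the inductive step, the composite
\[
\tau_{\geq j}\cF_j\lra\tau_{\geq j}\cF_{j+1}\lra\Sigma^j\pi_j\cF_{j+1}
\]
factors through $\Sigma^jI$, where $I$ is the image of $\pi_j\cF_j\to\pi_j\cF_{j+1}$. The germs of $I$ vanish, so $EI\simeq0$ by Lemma \ref{lem:germs}. The class therefore lifts to $E\tau_{\geq j+1}\cF_{j+1}$. Finally, $\pi_0E\tau_{\geq m}\cF_m=0$ by Lemma \ref{lem:amp}.
\end{proof}

\section{The adelic model}\label{sec:model}
An object of $\Tot\Mod_\cC(\uad^\bullet)$ is a cosimplicial $\uad^\bullet$-module $M^\bullet$ whose base change maps are all equivalences. We call such a module \emph{cocartesian}. The functor $\uad^\bullet\otimes-$ has right adjoint $M^\bullet\mapsto\Tot M^\bullet$.

\subsection{Cocartesian modules at a point}
A cocartesian module $M^\bullet$ extends to a cosimplicial presheaf
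\[
\cM^\bullet(Z)=\cA^\bullet(Z)\otimes_{\uad^\bullet}M^\bullet ,\qquad \cM^\bullet(X)=M^\bullet.
\]
Its terms are $\cO$-modules, and they are formal by Lemma \ref{lem:formal}. The next lemma needs no hypothesis on $X$.

\begin{lemma}\label{lem:stalk}
For each $q\in X$ there is an $s_q\cO$-module $M_q$ with $s_q\cM^\bullet\simeq s_q\cA^\bullet\otimes_{s_q\cO}M_q$. In particular, $M_q\to s_q\cM^\bullet$ is split as a diagram of $s_q\cO$-modules.
\end{lemma}
\begin{proof}
The module $s_q\cM^\bullet\simeq s_q\cA^\bullet\otimes_{\uad^\bullet}M^\bullet$ is cocartesian over $s_q\cA^\bullet$. The diagram of commutative rings $s_q\cO\to s_q\cA^\bullet$ is split, and every functor takes a split diagram to a limit diagram. Thus $\Mod_\cC(s_q\cO)\simeq\Tot\Mod_\cC(s_q\cA^\bullet)$, which gives $M_q$. The splitting is a diagram of rings under $s_q\cO$, so we may tensor it with $M_q$.
\end{proof}

\subsection{$\cC$ is the limit of the adelic diagram}
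\begin{thm}[The Adelic Model]\label{thm:model}
If $h_k(X)<\infty$, then $\uad^\bullet\otimes-\colon\cC\to\Tot\Mod_\cC(\uad^\bullet)$ is a symmetric monoidal equivalence.
\end{thm}
\begin{proof}
Let $m$ be as in Theorem \ref{thm:ghost}. Each $\Tot_n$ is a finite limit, so it preserves formal presheaves and commutes with stalks and with tensor products.

\emph{Step 1: the unit.} Consider the tower of formal presheaves $\fib(\cO\to\Tot_n\cA^\bullet)$. Its transition maps are phantom on stalks by Lemma \ref{lem:split}. By Theorem \ref{thm:ghost} its value at $X$ is nil. By Lemma \ref{lem:nil}, the map $N\to\Tot(\uad^\bullet\otimes N)$ is an equivalence for every $N$.

\emph{Step 2: a projection formula.} Let $M^\bullet$ be cocartesian. We show that
\begin{equation}\label{eq:proj}
W\otimes\Tot M^\bullet\simeq\lim_n\,W\otimes\Tot_nM^\bullet\qquad\text{for all }W\in\cC.
\end{equation}
For $0\leq i\leq j$, let $D_{i,j}$ be the formal presheaf $\fib(\Tot_j\cM^\bullet\to\Tot_i\cM^\bullet)$. Fix $q$ and put $J_n=\fib(M_q\to\Tot_ns_q\cM^\bullet)$. There are cofibre sequences
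\[
J_i\lra s_qD_{i,j}\lra\Sigma J_j ,
\]
natural in $(i,j)$, and the maps $J_{n+1}\to J_n$ are phantom by Lemmas \ref{lem:stalk} and \ref{lem:split}. So a map from a compact object to $s_qD_{i+2,j+2}$ lifts to $J_{i+1}$ after passing to $s_qD_{i+1,j+1}$, and then vanishes in $s_qD_{i,j}$. By Theorem \ref{thm:ghost}, all the maps $D_{i+2m,j+2m}(X)\to D_{i,j}(X)$ are phantom.

Now put $D_i=\lim_jD_{i,j}(X)=\fib(\Tot M^\bullet\to\Tot_iM^\bullet)$. For compact $K$, the map $D_{i+2m}\to D_i$ is zero on both outer terms of the Milnor sequence for $\pi_*\hom(K,-)$. Hence $D_{i+4m}\to D_i$ is phantom. The tower $(D_i)$ is nil, and Lemma \ref{lem:nil} gives \eqref{eq:proj}.

\emph{Step 3: the counit.} Consider the tower of formal presheaves
\[
I_n=\fib\bigl(\cA^0\otimes_\cO\Tot_n\cM^\bullet\lra\cM^0\bigr).
\]
Fix $q$, and let $Q^{-1}\to Q^\bullet$ be the split diagram obtained by applying $s_q\cA^0\otimes_{s_q\cO}-$ to $M_q\to s_q\cM^\bullet$. Then $s_qI_n$ is the fibre of the second map in
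\[
Q^{-1}\lra\Tot_nQ^\bullet\lra s_q\cM^0 .
\]
The composite is an equivalence by Lemma \ref{lem:stalk}. So the tower $s_qI_n$ is the tower of cofibres of the first map, and its transition maps are phantom by Lemma \ref{lem:split}. By Theorem \ref{thm:ghost} the tower $I_n(X)$ is nil. Since $\cO(X)=\unit$, we conclude from this and \eqref{eq:proj} that both maps
\[
\uad^0\otimes\Tot M^\bullet\lra\lim_n\,\uad^0\otimes\Tot_nM^\bullet\lra M^0
\]
are equivalences. Their composite is the counit in cosimplicial degree $0$. A map of cocartesian modules which is an equivalence in degree $0$ is an equivalence in all degrees.
\end{proof}

\section{The cohomological bound is necessary}\label{sec:nec}
We construct a category in which the cohomology of every stratum appears as homotopy. A class of degree $n$ turns out to be invisible in $\Tot_{n-1}$. If there are classes of unbounded degree, their infinite sum exists in the totalization, although not in the original object.

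\subsection{A category with prescribed spectrum}\label{subsec:CX}
\begin{prop}\label{prop:CX}
For every spectral space $X$ there is a $k$-linear tt-category $\cC_X$ over $X$, with compact objects $K_V$ for $V\in\cU$, such that:
\begin{enumerate}
\item[(a)] $\hom(\unit,L_UK_V)\simeq C^*(U\setminus V;k)$ for all $U,V\in\cU$;
\item[(b)] $\hom(\unit,L_pK_V)$ is connective for all $p\in X$ and $V\in\cU$;
\item[(c)] if $k$ is a field, $\spcc(\cC_X)\to X$ is a homeomorphism.
\end{enumerate}
\end{prop}

We use three facts about Balmer spectra.
\begin{enumerate}
\item[(S1)] A jointly conservative family of colimit-preserving symmetric monoidal functors between tt-categories is jointly surjective on spectra \cite[Theorem 1.4]{BCHS}.
\item[(S2)] For an ordinary commutative ring graded by an abelian group, the spectrum of perfect complexes of graded modules is the space of homogeneous prime ideals \cite[Theorem 1.2]{DS}.
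\item[(S3)] The spectrum takes filtered colimits of categories of compact objects to inverse limits \cite[Section 8]{Gal}.
\end{enumerate}

\begin{proof}
Let $G$ be the free abelian group on symbols $e_V$ for $V\in\cU$. All rings and modules in this proof are $G$-graded $k$-modules. The modules over such a commutative ring form a tt-category, generated by the shifts in grading of the unit.

\emph{Step 1: a ring for each chain.} Fix a finite $S\subseteq\cU$, and regard its members as up-sets of $X_S$. Let $G_S\subseteq G$ be spanned by the $e_V$ with $V\in S$. For $a\in X_S$, let $G_a\subseteq G_S$ be spanned by those with $a\in V$. Define $w_a\colon G_S\to\Z$ by $w_a(e_V)=0$ if $a\in V$, and $w_a(e_V)=1$ otherwise. Note that $w_a$ vanishes on $G_a$, and that $G_b\subseteq G_a$ if $b\leq a$.

For $c\in\sd X_S$ define a submonoid of $G$ and its monoid algebra by
\[
P_c=\{g\in G_{\max c}\mid\text{for each }a\in c,\text{ either }g\in G_a\text{ or }w_a(g)>0\},\qquad B_c=k[P_c].
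\]
We also put $B_\emptyset=0$. For $a\in c$, the function $w_a$ is nonnegative on $P_c$ and vanishes exactly on $P_c\cap G_a$. So for $c'\subseteq c$ there is a ring map $B_c\to B_{c'}$ which keeps the monomials $x^g$ with $g\in G_{\max c'}$ and kills the others. These maps come from maps of graded pointed monoids, so they form a diagram of commutative rings on $(\sd X_S)^{op}$.

For $g\in P_c$ put $c(g)=\{a\in c\mid g\in G_a\}$, a nonempty upper segment of $c$. For $g,h\in P_c$ we have
\begin{equation}\label{eq:div}
c(g)\subseteq c(h)\quad\Longrightarrow\quad ng-h\in P_c\ \text{ for large }n.
\end{equation}
Indeed, $ng-h\in G_a$ for $a\in c(g)$, and $w_a(g)>0$ for the other $a\in c$.

For $V\in S$ let $t_V\in B_c$ be $x^{e_V}$ if $c$ meets $V$, and $0$ otherwise. These elements are compatible with the maps $B_c\to B_{c'}$. If $c$ meets $V$, then $g+ne_V\in P_c$ for large $n$ exactly when $g\in P_{c\cap V}$. In all cases, therefore,
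\begin{equation}\label{eq:invert}
B_c[t_V^{-1}]=B_{c\cap V}.
\end{equation}

\emph{Step 2: the category.} Put $R_S=\lim_{c\in(\sd X_S)^{op}}B_c$. If $S\subseteq S'$ and the chain $c'$ in $X_{S'}$ has image $c$, then $P_c=P_{c'}\cap G_S$. These inclusions make $R_S$ functorial in $S$, compatibly with the elements $t_V$. Put
\[
R=\colim_SR_S,\qquad\cC_S=\Mod(R_S),\qquad\cC_X=\Mod(R).
\]
Let $K_V$ be the cofibre of $t_V\colon R(-e_V)\to R$, where $R(-e_V)_g=R_{g-e_V}$. We use the same name for this cofibre over $R_S$ and over $B_c$. The limit defining $R_S$ is finite, so the functors $\cC_S\to\Mod(B_c)$ are jointly conservative, and (S1) applies to them.

Define a spectral map $\pi_S\colon\spcc(\cC_S)\to\{0,1\}^S$ by sending a prime $\fP$ to the indicator of $I=\{V\mid K_V\in\fP\}$. We claim that it lands in $X_S$. By (S1) it suffices to check this for a prime of some $\Mod(B_c)$. There $t_V=0$ if $c\cap V=\emptyset$, and $t_V$ is a unit if $c\subseteq V$. If $\emptyset\neq c\cap V\subseteq c\cap V'$, then $t_{V'}$ divides a power of $t_V$ by \eqref{eq:div}, so $V\in I$ implies $V'\in I$. The sets $c\cap V$ are upper segments of $c$. Hence $I=\{V\mid a\in V\}$, where $a$ is the least element of $c\cap\bigcap_{V\in I}V$. This proves the claim.

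Passing to the limit gives a spectral map $\pi\colon\spcc(\cC_X)\to X$ with $\pi^{-1}(X\setminus V)=\supp K_V$. Thus $L_V$ inverts $t_V$, and $L_p$ inverts all the $t_V$ with $p\in V$.

\emph{Step 3: proof of \emph{(a)} and \emph{(b)}.} The functor $\hom(\unit,-)$ takes the part in degree $0\in G$. Let $V\in S$, let $U$ be an intersection of members of $S$, and put $Y=U\setminus V$. Invert the elements $t$ attached to those members of $S$. By \eqref{eq:invert}, this turns $B_c$ into $B_{c\cap U}$.

For a nonempty chain $c'$ we have $(B_{c'})_0=k$. We have $-e_V\in P_{c'}$ exactly when $c'\subseteq V$, and in that case $t_V$ is a unit. So the degree $0$ part of $B_{c\cap U}\otimes K_V$ is $k$, generated by the unit, if $c$ lies in
\[
\Omega_S=\{c\in\sd X_S\mid c\cap Y_S\neq\emptyset\},
\]
and it is zero otherwise. This diagram on $(\sd X_S)^{op}$ is the right Kan extension of the constant diagram on $\Omega_S^{op}$, so its limit is $C^*(\Omega_S;k)$. The inclusion $\sd Y_S\subseteq\Omega_S$ has the adjoint $c\mapsto c\cap Y_S$, so the limit is $C^*(Y_S;k)$. These identifications are natural in $S$, and taking the colimit over the $S$ containing $U$ and $V$ gives (a).

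For (b), let $a\in X_S$ be the image of $p$ and take $U=U_a$. Then $Y_S$ is empty or has least element $a$, so $C^*(Y_S;k)$ is $0$ or $k$. The module $\hom(\unit,L_pK_V)$ is the filtered colimit of these as $S$ varies, so it is connective.

\emph{Step 4: proof of \emph{(c)}.} Let $k$ be a field. A homogeneous prime of $B_c$ is determined by the set $\Phi\subseteq P_c$ of exponents of the monomials outside it. This is a submonoid closed under taking divisors. Choose $g\in\Phi$ with $c(g)$ as small as possible, and let $a=\min c(g)$. By \eqref{eq:div}, $\Phi=P_c\cap G_a$. So the homogeneous primes of $B_c$ form a chain, consisting of the kernels of the maps to the graded fields $B_{\{a\}}=k[G_a]$ for $a\in c$.

For $a\in X_S$, let $\fP_a\in\spcc(\cC_S)$ be the image of the unique prime of $\Mod(B_{\{a\}})$. By (S1) and (S2), the map $a\mapsto\fP_a$ is surjective. It preserves specializations, as one sees in $B_{\{a,b\}}$ for $b<a$, and so it is continuous. Finally $\pi_S(\fP_a)=a$. Hence $\pi_S$ is a homeomorphism onto $X_S$. The compact objects of $\cC_X$ form the colimit of those of the $\cC_S$, so (S3) gives (c).
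\end{proof}

\subsection{Classes of high adelic filtration}
The next lemma holds in any tt-category over $X$.

\begin{lemma}\label{lem:filt}
Let $U\in\cU$, and let $N$ be an $L_U$-local object such that $\hom(\unit,L_pN)$ is connective for every $p\in U$. Then for $0\leq j<n$, the map
\[
\pi_{-n}\hom(\unit,N)\lra\pi_{-n}\hom(\unit,\Tot_jN_{ad}^\bullet)
\]
is zero.
\end{lemma}
\begin{proof}
We first show that $E\tau_{\geq0}(TF)^\unit$ is connective for every presheaf $F$. Fix $S$. For $a\in X_S$, let $H_a$ be the product of the stalks $s_pF$ over the points $p$ above $a$. For $Z$ defined over $S$ we have $TF(Z)=\bigoplus_{a\in Z_S}H_a$, and the restriction maps are projections. The diagram defining $E_S\tau_{\geq0}(TF)^\unit$ is therefore a sum over $a\in X_S$. The summand for $a$ is $c\mapsto\tau_{\geq0}\hom(\unit,L_{U_{\max c}}H_a)$ on chains in $\{b\geq a\}$, and zero on the others. By Lemma \ref{lem:sd} its limit is $\tau_{\geq0}\hom(\unit,L_{U_a}H_a)$, which is connective.

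We may assume $U\neq\emptyset$. Let $F$ be the quotient of the constant presheaf $N$ with $F(Z)=N$ if $Z$ meets $U$, and $F(Z)=0$ otherwise. If $Z\cap U=\emptyset$, then $\Gamma_ZN\simeq0$ and $\Lambda_ZN\simeq0$. So $F$ is formal, and the map from the constant presheaf to $\Lambda N$ factors through $F$.

The germ $F^\unit_{p,q}$ is zero if $q\notin U$. If $q\in U$, then $p\in U$ and the germ is $\hom(\unit,L_pN)$. All germs are thus connective. By Lemma \ref{lem:germs} applied to $\tau_{<0}F^\unit$, and Lemma \ref{lem:approx},
\[
E\tau_{\geq0}F^\unit\simeq EF^\unit\simeq\hom(\unit,N).
\]
Apply $E\tau_{\geq0}(-)^\unit\to E(-)^\unit$ to the map $F\to T^{\bullet+1}\Lambda N$. This shows that $\hom(\unit,N)\to\hom(\unit,N^\bullet_{ad})$ factors through $E\tau_{\geq0}(T^{\bullet+1}\Lambda N)^\unit$. That cosimplicial spectrum has connective terms, so its $\Tot_j$ is $(-j)$-connective.
\end{proof}

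\subsection{The counterexample}
\begin{thm}\label{thm:counter}
If $h_k(X)=\infty$, there is a $k$-linear tt-category $\cC$ over $X$ in which $\unit\to\Tot\uad^\bullet$ is not an equivalence. If $k$ is a field, we may take $\spcc(\cC)=X$.
\end{thm}
\begin{proof}
We work in $\cC_X$. For an object $M$, put $I_j(M)=\hom(\unit,\fib(M\to\Tot_jM_{ad}^\bullet))$. For each $j\geq0$ choose $n>j$ and $U,V\in\cU$ with $H^n(U\setminus V;k)\neq0$, and let $N_j=\Sigma^nL_UK_V$. By Proposition \ref{prop:CX} and Lemma \ref{lem:filt}, there is a class $y_j\in\pi_0I_j(N_j)$ with nonzero image in $\pi_0\hom(\unit,N_j)$.

Put $N=\bigoplus_jN_j$, and suppose that $N\to\Tot N_{ad}^\bullet$ is an equivalence. Then $\lim_iI_i(N)\simeq0$. Writing $\sigma$ for the transition maps, this says that $1-\sigma$ is bijective on $\prod_i\pi_*I_i(N)$. The same holds for each retract $N_j$.

Regard $y_i$ as an element of $\pi_0I_i(N)$, and solve the equations $z_i-\sigma z_{i+1}=y_i$. After projecting to $N_j$, the unique solution is $\sigma^{j-i}y_j$ for $i\leq j$ and zero for $i>j$. So the image of $z_0$ in $\pi_0\hom(\unit,N)$ has nonzero projection to every $N_j$. This is impossible, since $\unit$ is compact.

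Now let $A=\unit\oplus N$ be the trivial square-zero extension, and put $\cC=\Mod_{\cC_X}(A)$. This is a tt-category over $X$ by way of $\spcc(\cC)\to\spcc(\cC_X)$. The forgetful functor to $\cC_X$ commutes with limits, colimits, $L_U$ and $\Lambda_Z$. It therefore takes $\unit\to\Tot\uad^\bullet$ to $A\to\Tot A^\bullet_{ad}$. The latter has $N\to\Tot N_{ad}^\bullet$ as a summand, so it is not an equivalence.

Finally, $A$ is an extension of two $A$-modules which are restricted along the augmentation $A\to\unit$. Extension of scalars along the augmentation is therefore conservative. By (S1), the section $\spcc(\cC_X)\to\spcc(\cC)$ which it induces is surjective, so the two spectra are homeomorphic. If $k$ is a field, both are $X$.
\end{proof}

Theorems \ref{thm:model} and \ref{thm:counter} together prove Theorem \ref{thm:main}.

\section{Examples}\label{sec:ex}
We return to the two main sources of examples in \cite{BG}. Throughout, $X=\spcc(\cC)$.

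\subsection{Algebraic geometry}
The Balmer spectrum of a quasi-compact quasi-separated scheme is its underlying space \cite{BKS}. By Corollary \ref{cor:fd}, the unbounded quasi-coherent derived category of any such scheme of finite dimension has an adelic model.

If $X$ is totally ordered, so is every $X_S$, and $h_k(X)\leq0$. Thus the derived category of a valuation ring of arbitrary rank has an adelic model.

Theorem \ref{thm:main} concerns all categories with a given spectrum. For a particular category, other structure can take the place of the cohomological bound. For Noetherian rings, flatness does so.

\begin{prop}
The derived category of any commutative Noetherian ring $R$, of finite or infinite dimension, has an adelic model.
\end{prop}
\begin{proof}
If $W$ is $L_p$-local and $\Gamma_{\overline{\{p\}}}$-torsion, and $F$ is formal, then
\begin{equation}\label{eq:point}
W\otimes F(X)\simeq W\otimes s_pF .
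\end{equation}

Since $R$ is Noetherian, its completions are flat modules, and products and localizations of flat modules are flat. So every $\uad^n$ is a flat module. Call a module $M$ \emph{good} if $0\to M\to M\otimes\uad^0\to M\otimes\uad^1\to\cdots$ is exact. Good modules are closed under filtered colimits, and satisfy two-out-of-three in short exact sequences. The residue fields $\kappa(p)$ are good, by \eqref{eq:point} and the splitting of $s_p\cA^\bullet$.

If some module is not good, there is an ideal $I$ maximal such that $R/I$ is not good. A prime filtration of $R/I$ shows that $I$ is a prime $p$. But $\kappa(p)/(R/p)$ is a filtered union of finite extensions of modules $R/J$ with $J\supsetneq I$. So it is good, and hence so is $R/p$, a contradiction. Thus all modules are good. For any complex $N$ we have $\pi_*(N\otimes\uad^\bullet)=\pi_*N\otimes\uad^\bullet$, and Lemma \ref{lem:split} gives $N\simeq\Tot(N\otimes\uad^\bullet)$.

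It remains to show that $\Tot$ is conservative on cocartesian modules. Suppose that $M^0\not\simeq0$, and choose a minimal closed set $Z$ with $\Gamma_ZM^0\not\simeq0$. It is irreducible, say $Z=\overline{\{p\}}$. Let $K$ be a Koszul complex with support $Z$, so that $K\otimes M^0\not\simeq0$. By minimality $K\otimes M^0$ is $L_p$-local, and hence so is each $K\otimes M^n$. By \eqref{eq:point} and Lemma \ref{lem:stalk},
\[
K\otimes M^\bullet\simeq s_p\cA^\bullet\otimes_{s_p\cO}(K\otimes M_p).
\]
Therefore $K\otimes\Tot M^\bullet\simeq K\otimes M_p\not\simeq0$.
\end{proof}

\subsection{Algebraic topology}
\subsubsection{Chromatic homotopy theory}
The Balmer spectrum of finite spectra is neither Noetherian nor finite dimensional. It has a generic point, below which lies a chain $\mathcal P(\ell,1)>\mathcal P(\ell,2)>\dots>\mathcal P(\ell,\infty)$ for each prime number $\ell$. The proper members of $\cZ$ are the finite unions of closures of points $\mathcal P(\ell,n)$ with $n<\infty$ \cite{HS}.

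For a cofinal family of $S$, the poset $X_S$ therefore consists of finitely many chains below a greatest element. Every subset of such a poset is a disjoint union of posets with a greatest element, so $h_{\mathbb S}(X)=0$. The whole stable homotopy category thus has an adelic model, without fixing a prime or bounding the height.

\subsubsection{Rational equivariant cohomology theories}
Let $G$ be a compact Lie group. The Balmer spectrum of rational $G$-spectra consists of the conjugacy classes of closed subgroups under cotoral inclusion \cite{Gre}. It is Noetherian only when $G$ is a finite central extension of a torus \cite{BBG}. However, a proper cotoral inclusion raises the rank, so the dimension is at most the rank of $G$. By Corollary \ref{cor:fd}, rational $G$-spectra have an adelic model for every compact Lie group $G$. The rings in this model are commutative rings in $G$-spectra, and we do not address their formality.

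\end{document}
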